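\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\K{\mathbb K}
\newcommand\LL{\mathbb L}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\ff{\mathbf f}
\newcommand\cT{\mathcal T}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\MV{\operatorname{MV}}
\newcommand\face{\operatorname{face}}
\newcommand\init{\operatorname{in}}
\newcommand\val{\operatorname{val}}
\newcommand\conv{\operatorname{conv}}
\newcommand\vol{\operatorname{vol}}
\newcommand\ord{\operatorname{ord}}
\newcommand\dv{\operatorname{div}}
\newcommand\ip[2]{\langle #1,#2\rangle}

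\title[Exact genericity conditions in sparse implicitization]{Exact genericity conditions in the implicitization of rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tropicalization of the image of a rational map with prescribed supports is known when the coefficients are generic. We determine exactly the coefficients for which this description, with its multiplicities, is correct, in any dimension and codimension. An explicit product of sparse resultants must not vanish, and certain face systems must not produce an extraneous component. At a general zero of any face resultant we compute the tropicalization by a closed formula, which makes it explicit outside a set of coefficients of codimension two. We also characterize when the degree of the image attains its mixed volume bound, and we prove a mixed volume formula for the order at the origin in any codimension, with no condition on the relative position of the supports.
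\end{abstract}

\maketitle

\section{Introduction}

To \emph{implicitize} a rational map is to find the algebraic relations among its coordinates. In the sparse version of this problem one fixes an algebraically closed field $\K$ of characteristic zero, integers $1\le d\le n$ and nonempty finite sets $A_0,\dots,A_n\subset\ZZ^d$. One then considers nonzero Laurent polynomials
\begin{equation}
f_j=\sum_{a\in A_j}c_{j,a}x^a,\qquad c=(c_{j,a})\in\cC:=\K^{A_0}\times\dots\times\K^{A_n},
\end{equation}
and the map
\begin{equation}
\ff\colon(\K^*)^d\dashrightarrow(\K^*)^n,\qquad \ff=(f_1/f_0,\dots,f_n/f_0).
\end{equation}
Individual coefficients are allowed to vanish. Let $S$ be the closure of the image. Let $\delta$ be the degree of $\ff$ onto $S$, with $\delta=0$ if $\dim S<d$. We assume that $\delta>0$ for generic $c$. We study the weighted fan
\[
\cT(\ff):=\delta\cdot\cT(S),
\]
where $\cT(S)$ is the tropicalization of $S$. When $S$ is a hypersurface with reduced equation $H$, this fan carries the same information as the Newton polytope of $H^\delta$ up to translation.

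For generic $c$ the fan $\cT(\ff)$ depends only on the supports, and we call it $\cT_A$. It was described for $f_0=1$ by Sturmfels, Tevelev and Yu \cite{STY,ST} and, for hypersurfaces, by Esterov and Khovanskii \cite{EK}; see \cite{RST} for algorithms. Dickenstein, Herrero and Mourrain \cite[Theorem 2.5]{DHM} treated arbitrary denominators by means of curve valuations, and showed on an example that these valuations detect some of the cones for special coefficients. Explicit sufficient conditions on $c$ are the Newton nondegeneracy of \cite{EK} and the combinatorial normal crossings of Cueto \cite{Cueto}. In essence, both forbid a root of any overdetermined face subsystem. For hypersurfaces, the boundary coefficients of the implicit equation are related to face systems in \cite{EK,Est10}. Conditions that are also necessary are given by Bernstein's theorem \cite{Ber} when $n=d$, and by D'Andrea and Sombra \cite{DS} for plane curves. We are not aware of such conditions in general.

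Our main result, Theorem~\ref{thm:main}, gives them for all $d$, $n$ and all supports. The equality $\cT(\ff)=\cT_A$ holds if and only if an explicit product $R_A$ of face resultants is nonzero at $c$ and no face system contributes an extraneous component. Many overdetermined face systems turn out to be irrelevant (Example~\ref{ex:unmixed}). On the other hand, the locus where equality fails need not be a hypersurface, so resultants alone cannot describe it (Example~\ref{ex:codim2}).

We then go beyond the generic locus. Theorem~\ref{thm:wall} computes $\cT(\ff)$ at a general zero of any face resultant. The result is an explicit formula for $\cT(\ff)$ for all $c$ outside a closed set of codimension at least two. On that remaining set we confine the difference $\cT(\ff)-\cT_A$ to explicit cones and decide whether it is zero, but we do not give a closed formula for it. Example~\ref{ex:DHM} shows that it depends on more than the list of overdetermined face systems that have a root.

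The paper \cite{DHM} also bounds $\delta\deg(S)$ by a mixed volume, with equality for generic $c$, and gives conditions for equality with some simpler bounds when $d=n-1$. For generic hypersurfaces whose supports satisfy a condition called \emph{tameness}, it expresses the order of $S$ at the origin as a difference of mixed volumes. We give exact conditions for these equalities for every $d$. We also show that the order formula needs neither tameness nor codimension one.

Section~\ref{sec:trop} contains Theorems~\ref{thm:main} and~\ref{thm:wall}, their proofs and the examples. Section~\ref{sec:deg} is devoted to the degree (Theorems~\ref{thm:deg} and~\ref{thm:chain}) and Section~\ref{sec:ord} to the order at the origin (Theorem~\ref{thm:ord}).

\section{The tropicalization of the image for special coefficients}\label{sec:trop}

\subsection{Tropical varieties and root counts}

Put $T=(\K^*)^d$ and $[n]_0=\{0,\dots,n\}$. For a finite set $A\subset\ZZ^d$ and $\alpha\in\RR^d$, let $m_\alpha(A)$ be the minimum of $\ip\alpha\cdot$ on $A$, and let $\face_\alpha(A)$ be the subset where it is attained. We write
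\[
f_j^\alpha=\sum_{a\in\face_\alpha(A_j)}c_{j,a}x^a ,
\]
which may be the zero polynomial. A family $(F_j)_{j\in J}$ of finite sets is \emph{independent} if $\dim\sum_{j\in I}\conv(F_j)\ge|I|$ for all $I\subseteq J$. This holds if and only if generic polynomials with these supports have a common zero in the torus \cite[Theorem 1.1]{Stu}. Let $\LL$ be the algebraically closed field of generalized Puiseux series over $\K$ in $\varepsilon$, with real exponents and valuation $\val$. The empty set has dimension $-1$.

We use the following known facts; see \cite{MS} for the first two.

\smallskip
(T1) The tropicalization of an irreducible subvariety $X$ of a torus is a balanced weighted fan of pure dimension $\dim X$. Its support is the closure of the set of valuations of the $\LL$-points of any dense open subset of $X$. Its star at $v$ is the tropicalization of the initial degeneration $\init_vX$. Tropicalization commutes with push-forward of cycles under homomorphisms of tori \cite[Theorem 1.1]{ST}.

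\smallskip
(T2) A piecewise integer linear function $\varphi$ on a balanced fan $\Theta$ has a balanced corner locus $\dv(\varphi)\cdot\Theta$, which is local and additive in $\varphi$ \cite{AR}. We choose signs so that, when $\varphi$ is a minimum of linear forms, this is the stable intersection of $\Theta$ with the tropical hypersurface of $\varphi$. A complete intersection with generic coefficients tropicalizes to the stable intersection of its tropical hypersurfaces.

\smallskip
(T3) (Bernstein \cite{Ber}; see \cite[Chapter VII]{Mon}.) A square system with exponents in prescribed finite sets has at most $\MV$ isolated roots in the torus, counted with multiplicity, where $\MV$ is the mixed volume of these sets. If no face system for a nonzero weight has a root in the torus, then all roots are isolated and their number is $\MV$. This is the case for generic coefficients. If $\MV>0$ and some such face system has a root, then the number of isolated roots is less than $\MV$.

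\smallskip
For a nonempty finite set $B\subset\ZZ^n$, let $N_\ff(B)$ be the number of $x\in T$ with $\prod_jf_j(x)\ne0$ and $g_1(\ff(x))=\dots=g_d(\ff(x))=0$, where the $g_i$ are generic with support $B$. For $\Delta=\{0,e_1,\dots,e_n\}$ we get $N_\ff(\Delta)=\delta\deg(S)$.

\smallskip
(T4) The fan $\cT(\ff)$ and the function $B\mapsto N_\ff(B)$ determine each other. Indeed, on a sufficiently fine smooth projective toric compactification of $(\K^*)^n$, the fan $\cT(\ff)$ is the Minkowski weight of the class $\delta[\overline S]$ (\cite{FS}, \cite[\S6.7]{MS}), and $N_\ff(B)$ is the degree of this class for the line bundle of $B$. The Chow ring is generated by very ample classes and satisfies Poincar\'e duality, so by polarization these degrees determine the class.

\subsection{The cones, the resultants and the statements}\label{ssec:stat}

Let $\Gamma\subset T\times(\K^*)^{n+1}$ be the graph defined by $h_j:=y_j-f_j(x)=0$, $j\in[n]_0$. We identify $(\K^*)^n$ with $(\K^*)^{n+1}/\K^*$ and put
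\[
p\colon\RR^d\times\RR^{n+1}\to\RR^n,\qquad p(\alpha,\omega)=(\omega_1-\omega_0,\dots,\omega_n-\omega_0).
\]
By (T1), $\cT(\ff)=p_*\cT(\Gamma)$.

Let $\Sigma$ be the inner normal fan of $\conv(A_0+\dots+A_n)$. Its cones are taken relatively open. For $\alpha\in\sigma\in\Sigma$ we also write $\face_\sigma(A_j)$ and $f_j^\sigma$. To a \emph{pair} $(\sigma,J)$, with $\sigma\in\Sigma$ and $J\subseteq[n]_0$, we attach the cones
\begin{gather*}
\gamma_{\sigma,J}=\{(\alpha,\omega):\alpha\in\sigma,\ \omega_j>m_\alpha(A_j)\text{ for }j\in J,\ \omega_j=m_\alpha(A_j)\text{ for }j\notin J\},\\
C_{\sigma,J}=p(\gamma_{\sigma,J}).
\end{gather*}
The $\gamma_{\sigma,J}$ form a fan, and $\dim\gamma_{\sigma,J}=\dim\sigma+|J|$. Up to closure, the cones of \cite[Definition 2.4]{DHM} are among the $C_{\sigma,J}$. Define
\begin{equation}\label{eq:TA}
\cG_A=\sum_{\dim\sigma+|J|=d}\MV\big(\face_\sigma(A_j):j\in J\big)\,\overline{\gamma}_{\sigma,J},\qquad \cT_A=p_*\cG_A .
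\end{equation}
The mixed volume is taken in the lattice $\sigma^\perp\cap\ZZ^d$ of rank $|J|$, and equals $1$ if $J=\emptyset$. We shall see again below that $\cT(\ff)=\cT_A$ for generic $c$. We write $N_A(B)$ for the generic value of $N_\ff(B)$, and $D_A=N_A(\Delta)$.

\begin{definition}
The pair $(\sigma,J)$ is \emph{overdetermined} if $\dim\gamma_{\sigma,J}>d$, and \emph{visible} if $\dim C_{\sigma,J}>d$. It is \emph{solvable} at $c$ if the $f_j^\sigma$, $j\in J$, have a common zero in $T$.
\end{definition}

Let $X_{\sigma,J}\subseteq\cC$ be the set where $(\sigma,J)$ is solvable. It is the image of a vector bundle over $T$, so it is irreducible and constructible. Common zeros come in orbits of the subtorus $T_\sigma$ spanned by $\sigma$, so
\begin{equation}\label{eq:codim}
\operatorname{codim}X_{\sigma,J}\ge\dim\sigma+|J|-d .
\end{equation}
Let $R_{\sigma,J}$ be the irreducible equation of $\overline X_{\sigma,J}$ if this is a hypersurface, and $1$ otherwise. This is the sparse resultant of $(\face_\sigma(A_j))_{j\in J}$ in the sense of \cite{Stu}. We set
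\[
R_A=\prod_{(\sigma,J)\text{ visible}}R_{\sigma,J}.
\]

\begin{definition}
Let $Z_{\sigma,J}=\{x\in T: f_j^\sigma(x)=0\iff j\in J\}$. Let $Y_{\sigma,J}$ be the image in $(\K^*)^n$ of
\[
\{y\in(\K^*)^{n+1}:\text{ there is }x\in Z_{\sigma,J}\text{ with }y_j=f_j^\sigma(x)\text{ for all }j\notin J\}.
\]
The pair $(\sigma,J)$ is \emph{extraneous} at $c$ if $\gamma_{\sigma,J}$ contains a nonzero vector of $\ker p$ and $\dim Y_{\sigma,J}\ge d$.
\end{definition}

Such a vector has the form $(\alpha,(\lambda,\dots,\lambda))$ with $\lambda\ge\max_jm_\alpha(A_j)$, and then $J=\{j:m_\alpha(A_j)<\lambda\}$. So at most two index sets have to be tested for each $\alpha$.

\begin{theorem}\label{thm:main}
For arbitrary nonzero $f_0,\dots,f_n$ with exponents in $A_0,\dots,A_n$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cT(\ff)=\cT_A$ as weighted fans;
\item[(ii)] $R_A(c)\ne0$ and no pair is extraneous at $c$;
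\item[(iii)] $R_A(c)\ne0$ and $\delta\deg(S)=D_A$.
\end{enumerate}
Moreover, $R_A(c)\neq0$ if and only if no visible pair is solvable at $c$.
\end{theorem}

The weights matter here. If $d=1$, $n=2$ and three otherwise generic quadrics acquire a common root, then the weights drop from $2$ to $1$ while the support is unchanged.

We now prepare the formula for special coefficients. A family $F=(F_j)_{j\in J}$, with $F_j=\face_\alpha(A_j)$ for a common $\alpha$, is \emph{critical} if it is not independent but all its proper subfamilies are. Then $\dim\sum_j\conv(F_j)=|J|-1$. Its \emph{wall} $W_F\subset\cC$ is the closure of the set of $c$ for which the $f_j^\alpha$, $j\in J$, have a common zero in $T$. The walls are hypersurfaces (Lemma~\ref{lem:wall}). The faces of an overdetermined pair contain a critical subfamily, so no such pair is solvable off the walls.

If $|J|=1$, the wall is $\{c_{j,a}=0\}$ for a vertex $a$ of $A_j$. Its general point is covered by \eqref{eq:TA} with $A_j\setminus\{a\}$ in place of $A_j$. If $|J|\ge2$, choose $a_j\in F_j$. Let $M\subseteq\ZZ^d$ be the lattice generated by the differences $a-a_j$ with $j\in J$, $a\in F_j$, and let $\iota$ be its index in its saturation. On $V=M^\perp\times\RR^{n+1}$ define
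\begin{gather*}
\mu(\alpha,\omega)=\min\big(\{\omega_j-\ip\alpha{a_j}:j\in J\}\cup\{\ip\alpha{a-a_j}:j\in J,\ a\in A_j\setminus F_j\}\big),\\
\Theta=\prod_{k\notin J}\dv\big(\min\{\omega_k,m_\alpha(A_k)\}\big)\cdot V .
\end{gather*}
Thus $\Theta$ is a stable intersection of tropical hypersurfaces in $V$, and it has dimension $d+1$.

\begin{theorem}\label{thm:wall}
\begin{enumerate}
\item[(a)] For any nonzero $f_0,\dots,f_n$, the difference $\cT(\ff)-\cT_A$ is supported on the union of the cones $\overline C_{\sigma,J}$ over the overdetermined pairs that are solvable at $c$.
\item[(b)] If $F$ is a critical family with $|J|\ge2$ and $c$ is a general point of $W_F$, then
\begin{equation}\label{eq:wall}
\cT(\ff)=\cT_A+\iota\cdot p_*\big(\dv(\mu)\cdot\Theta-\dv(\min\{\mu,0\})\cdot\Theta\big).
\end{equation}
\end{enumerate}
In particular, \eqref{eq:TA} and \eqref{eq:wall} give $\cT(\ff)$ for all $c$ outside a closed subset of $\cC$ of codimension at least two.
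\end{theorem}

Part (a) is close to the lifting theorems of Osserman and Payne \cite{OP}; we include a direct proof. The theorems are proved in \S\ref{ssec:main} and \S\ref{ssec:wall}.

\subsection{Auxiliary results}

The first lemma extends the curve valuations of \cite{DHM} by letting the coefficients move with the curve.

\begin{lemma}\label{lem:curves}
Fix $c\in\cC$. Consider all $c'\in\cC(\LL)$ with $\val(c'-c)>0$ in each coordinate, the corresponding polynomials $f'_j$, and all $x\in T(\LL)$ with $\prod_jf'_j(x)\ne0$. The vectors $(\val x,\val f'_0(x),\dots,\val f'_n(x))$ fill exactly the cones $\gamma_{\sigma,J}$ for which $Z_{\sigma,J}\neq\emptyset$ at $c$.
\end{lemma}

\begin{proof}
Let $\val x=\alpha\in\sigma$, and let $b\in T$ be the leading coefficient of $x$. Then $\val f_j'(x)\ge m_\alpha(A_j)$, with equality if and only if $f_j^\sigma(b)\ne0$. This gives one inclusion.

Conversely, take $(\alpha,\omega)\in\gamma_{\sigma,J}$ and $b\in Z_{\sigma,J}$, and put $x=b\varepsilon^\alpha$. For each $j\in J$ choose $a\in\face_\sigma(A_j)$ and add $(\varepsilon^{\omega_j}-f_j(x))/x^a$ to $c_{j,a}$. This change has positive valuation, and now $\val f'_j(x)=\omega_j$ for all $j$.
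\end{proof}

\begin{lemma}\label{lem:flat}
Let $q_1,\dots,q_k$ be Laurent polynomials and $v$ an integer weight. Let $m_i$ be a lower bound for the weights of the terms of $q_i$, and let $q_i^v$ be the part of weight $m_i$. If $q_1^v,\dots,q_k^v$ define a scheme of codimension $k$ near a point $z$, then near $z$ this scheme is the initial degeneration of $\{q_1=\dots=q_k=0\}$.
\end{lemma}

\begin{proof}
The polynomials $t^{-m_i}q_i(t^vx)$, together with $t$, form a regular sequence in the regular local ring at $(t,x)=(0,z)$. Hence $t$ is a nonzerodivisor modulo the former, and the family they define is flat there.
\end{proof}

\begin{lemma}\label{lem:local}
The difference $\cT(\Gamma)-\cG_A$ is supported on the union of the cones $\overline\gamma_{\sigma,J}$ over the overdetermined pairs that are solvable at $c$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:curves} and (T1), $\cT(\Gamma)$ lies in the closure of the cones of the solvable pairs. It therefore suffices to compare weights at an integer point $v$ of a $d$-dimensional cone $\gamma_{\sigma,J}$ that is not a proper face of the cone of a solvable pair.

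The $f_j^\sigma$, $j\in J$, form a square system on $T/T_\sigma$. Its face systems come from pairs $(\sigma',J)$ with $\sigma$ a proper face of $\sigma'$, so they have no root. By (T3) it has exactly $\MV(\face_\sigma(A_j):j\in J)$ roots. None of them is a zero of $f_k^\sigma$ with $k\notin J$, because $(\sigma,J\cup\{k\})$ is not solvable.

The initial forms of the $h_j$ at $v$ are $-f_j^\sigma$ for $j\in J$ and $y_j-f_j^\sigma$ for $j\notin J$. They define one orbit of the $d$-dimensional torus spanned by $\gamma_{\sigma,J}$ for each root, with the same multiplicity. By Lemma~\ref{lem:flat} this scheme is $\init_v\Gamma$, so the weights agree.
\end{proof}

Applying $p_*$ proves Theorem~\ref{thm:wall}(a). By \eqref{eq:codim}, we also get $\cT(\Gamma)=\cG_A$ and $\cT(\ff)=\cT_A$ for generic $c$.

For a finite set $B\subset\ZZ^n$, let $\chi_B\colon(\K^*)^n\to\PP^{|B|-1}$ be the map given by the monomials in $B$.

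\begin{lemma}\label{lem:bern}
We have $N_\ff(B)\le N_A(B)$. If $N_A(B)>0$, equality holds if and only if
\[
\dim\chi_{\face_{p(v)}(B)}(Y_{\sigma,J})<d
\]
for every pair $(\sigma,J)$ and every nonzero integer vector $v\in\gamma_{\sigma,J}$.
\end{lemma}

\begin{proof}
The number $N_\ff(B)$ counts the roots of the square system consisting of $h_0,\dots,h_n$ and $g_i(y_1/y_0,\dots,y_n/y_0)$, $1\le i\le d$. Its mixed volume is $N_A(B)$. Consider its face system at $v=(\alpha,\omega)\ne0$. If $\omega_j<m_\alpha(A_j)$ for some $j$, one equation is $y_j=0$ and there is no root. Otherwise $v$ lies in some $\gamma_{\sigma,J}$, and the solutions of the first $n+1$ equations project onto $Y_{\sigma,J}$. The last $d$ equations are generic hyperplane sections for $\chi_{\face_{p(v)}(B)}$. They meet the image of $Y_{\sigma,J}$ if and only if it has dimension at least $d$. There are finitely many face systems, so (T3) concludes the proof.
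\end{proof}

\begin{proposition}\label{prop:pure}
Some visible pair is solvable at $c$ if and only if $R_A(c)=0$. If $n=d+1$, this happens exactly when a vertex coefficient of the universal implicit equation $H(c,y)$ vanishes at $c$.
\end{proposition}

\begin{proof}
If $n=d$ there is no visible pair, so let $n>d$. Choose an integer linear map $\pi\colon\RR^n\to\RR^{d+1}$ that has the largest possible rank on the span of each $C_{\sigma,J}$. Take the identity if $n=d+1$. We also write $\pi$ for the associated monomial map. As $\pi_*\cT_A\ne0$, the map $\pi\circ\ff$ is generically finite for generic $c$. Hence the closure of the image of $(c,x)\mapsto(c,\pi(\ff(x)))$ is an irreducible hypersurface $\mathcal H\subset\cC\times(\K^*)^{d+1}$. Let $H(c,z)=\sum_uH_u(c)z^u$ be its equation, and $Q$ its Newton polytope in $z$. We claim that a visible pair is solvable at $c$ if and only if $H_u(c)=0$ for some vertex $u$ of $Q$.

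Suppose that a visible pair $(\sigma,J)$ is solvable. After enlarging $J$ we may assume $Z_{\sigma,J}\ne\emptyset$. The cone $\pi(C_{\sigma,J})$ has interior points, so it contains a point $w$ interior to the normal cone of a vertex $u$ of $Q$. Lemma~\ref{lem:curves} gives $c'$ and $z$ with $\val(c'-c)>0$, $\val z=w$ and $H(c',z)=0$. If $H_u(c)\ne0$, then $H_u(c')z^u$ is the only term of least valuation in this sum, which is impossible.

Conversely, suppose $H_u(c)=0$ for a vertex $u$. Choose $w$ interior to its normal cone and outside $\pi(C_{\sigma,J})$ for all pairs that are not visible. Choose $g\in\cC$ with $H_u(c+g)\ne0$. The points of $\mathcal H$ outside the image lie in a closed set $E$ of codimension at least two in $\cC\times(\K^*)^{d+1}$. The lines in the direction $(g,0)$ that meet $E$ therefore do not fill a dense set. The $\LL$-points $(c'',z)$ with $\val(c''-c)>0$ and $\val z=w$ are Zariski dense, so we can choose one whose line misses $E$.

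The polynomial $s\mapsto z^{-u}H(c''+sg,z)$ has coefficients of nonnegative valuation. Its reduction is $H_u(c+sg)$, which is nonzero and vanishes at $0$. So it has a root $s$ with $\val s>0$. Then $(c''+sg,z)$ lies in $\mathcal H\setminus E$, hence in the image. By Lemma~\ref{lem:curves}, $w\in\pi(C_{\sigma,J})$ for a pair that is solvable at $c$. This pair is visible by the choice of $w$, and the claim follows.

Thus the union of the $X_{\sigma,J}$ over the visible pairs is closed and of pure codimension one, or empty. It contains each $\overline X_{\sigma,J}$, and each of its components is one of these. So it is the zero set of $R_A$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{ssec:main}

The last assertion is Proposition~\ref{prop:pure}. We use repeatedly that $Y_{\sigma,J}$ is invariant under the subtorus spanned by $C_{\sigma,J}$, as is clear from its definition.

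(i) $\Rightarrow$ (iii). By (T4), $N_\ff(B)=N_A(B)$ for all $B$, and in particular for $\Delta$. Suppose $R_A(c)=0$. Then there is a visible pair with $Z_{\sigma,J}\ne\emptyset$, and by invariance $\dim Y_{\sigma,J}\ge d+1$. Choose an integer vector $v\in\gamma_{\sigma,J}$ with $w=p(v)\ne0$. Choose a basis $u_1,\dots,u_n$ of $\ZZ^n$ with $\ip w{u_i}=0$ for $i<n$ and $\ip w{u_n}>0$, and let $B=\{0,u_1,\dots,u_n\}$. Since $\chi_B$ is an embedding, $N_A(B)>0$. The map $\chi_{\face_w(B)}$ has one-dimensional fibers, so the image of $Y_{\sigma,J}$ has dimension at least $d$. Lemma~\ref{lem:bern} gives $N_\ff(B)<N_A(B)$, a contradiction.

(iii) $\Rightarrow$ (ii). An extraneous pair provides a nonzero integer vector $v\in\gamma_{\sigma,J}$ with $\face_{p(v)}(\Delta)=\Delta$. As $\chi_\Delta$ is an embedding, Lemma~\ref{lem:bern} would give $\delta\deg(S)<D_A$.

(ii) $\Rightarrow$ (i). We first show that $\dim Y_{\sigma,J}\le d$ for every pair. An $\LL$-point of $Y_{\sigma,J}$ comes from some $(x,y)$ with $f_j^\sigma(x)=0$ for $j\in J$ and $y_j=f_j^\sigma(x)$ for $j\notin J$. Let $\beta=\val x$ and let $b$ be the leading coefficient of $x$. Fix $\alpha\in\sigma$, and let $\sigma'$ be the cone containing $\alpha+s\beta$ for small $s>0$. Then $\beta$ lies in the span of $\sigma'$, and $\face_{\sigma'}(A_j)=\face_\beta(\face_\sigma(A_j))$.

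Put $J'=\{j:f_j^{\sigma'}(b)=0\}$, which contains $J$. For $j\notin J'$ we have $\val y_j=\ip\beta a$ for any $a\in\face_{\sigma'}(A_j)$. Hence $(\beta,\val y)$ lies in the span of $\gamma_{\sigma',J'}$. The pair $(\sigma',J')$ is solvable, so it is not visible. The valuations of the points of $Y_{\sigma,J}$ thus lie in finitely many linear spaces of dimension at most $d$, and (T1) gives $\dim Y_{\sigma,J}\le d$.

Now take any $B$ and a nonzero integer vector $v\in\gamma_{\sigma,J}$. If $p(v)=0$, then $\dim Y_{\sigma,J}<d$ because the pair is not extraneous. If $p(v)\ne0$, then $Y_{\sigma,J}$ is a union of orbits of the one-parameter subgroup $p(v)$, and $\chi_{\face_{p(v)}(B)}$ is constant on each of them. In both cases the image of $Y_{\sigma,J}$ has dimension less than $d$. By Lemma~\ref{lem:bern}, $N_\ff(B)=N_A(B)$ for all $B$, and (T4) gives (i). \qed

\subsection{The proof of Theorem~\ref{thm:wall}}\label{ssec:wall}

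It remains to prove (b). Fix a critical family $F$ with $|J|\ge2$. Split $T=T'\times T''$, with coordinates $x=(x',x'')$, where $T''$ is the subtorus spanned by $M^\perp$ and the characters of $T'$ form the saturation of $M$. Then $\dim T'=|J|-1$, and $\phi_j=\sum_{a\in F_j}c_{j,a}x^{a-a_j}$ is a function on $T'$ for $j\in J$. The following lemma is classical (compare \cite{Stu}).

\begin{lemma}\label{lem:wall}
The wall $W_F$ is an irreducible hypersurface. Its equation involves exactly the $c_{j,a}$ with $j\in J$ and $a\in F_j$. For general $c\in W_F$, the $\phi_j$ have exactly $\iota$ common zeros in $T'$, and at each of them any $|J|-1$ of the differentials $d\phi_j$ are linearly independent.
\end{lemma}

\begin{proof}
The variety of all $(c,b)\in\cC\times T'$ with $\phi_j(b)=0$ for $j\in J$ is smooth and irreducible, of dimension $\dim\cC-1$. For $i\in J$ the family $(F_j)_{j\ne i}$ is independent. So this variety dominates the coefficient space of the square system $(\phi_j)_{j\ne i}$, whose general member has only simple roots. Hence $W_F$ is a hypersurface, and the assertion on differentials holds at every root for general $c\in W_F$.

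At such a root $b$ there is a relation $\sum_j\kappa_j\,d\phi_j(b)=0$ with all $\kappa_j\ne0$. The tangent hyperplane of $W_F$ at $c$ is then
\[
\sum_{j\in J}\sum_{a\in F_j}\kappa_jb^{a-a_j}\,dc_{j,a}=0 .
\]
So all these variables occur in the equation, and $c$ determines the values of the characters in $M$ at $b$. This leaves exactly $\iota$ points $b$.
\end{proof}

Let $c\in W_F$ be general and put $\Omega=\{v\in V:\mu(v)>0\}$. A cone $\gamma_{\sigma,J'}$ lies in $\Omega$ if $J'\supseteq J$ and $\face_\sigma(A_j)=F_j$ for all $j\in J$. Otherwise it is disjoint from $\Omega$. Let $\Xi$ be the closure of the union of the cones $\gamma_{\sigma,J'}\subset\Omega$ of dimension at most $d+1$. By (T2), it suffices to prove that the balanced fan
\[
\mathcal E=\cT(\Gamma)-\cG_A-\iota\,\dv(\max\{\mu,0\})\cdot\Theta,
\]
whose weights may have either sign, is zero.

\smallskip
\emph{Step 1: $\mathcal E$ is supported on $\Xi$.} Let $(\sigma,J')$ be overdetermined and solvable at $c$. As $c$ is general, $W_F\subseteq\overline X_{\sigma,J'}$, so $\dim\gamma_{\sigma,J'}=d+1$ by \eqref{eq:codim}. The faces of this pair contain a critical subfamily, whose wall contains $W_F$. Comparing the variables in the two equations shows that this subfamily is $F$. Thus $\gamma_{\sigma,J'}\subset\Omega$. By Lemma~\ref{lem:local}, $\cT(\Gamma)-\cG_A$ is supported on $\Xi$.

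The last term of $\mathcal E$ is supported on the closure of $\Omega\cap\Theta$. By (T2), $\Theta$ is the tropicalization of equations $y_k=\tilde f_k(x'')$, $k\notin J$, where $\tilde f_k$ is generic with support the projection of $A_k$. A point of $\Omega\cap\Theta$ therefore lies in a cone $\gamma_{\sigma,J\cup I}$, with $I\cap J=\emptyset$, such that the $\tilde f_k^\sigma$, $k\in I$, have a common zero in $T''$. By genericity $\dim\sigma+|I|\le\dim T''=d+1-|J|$. So this point lies in $\Xi$.

\smallskip
\emph{Step 2: $\mathcal E$ vanishes near every point of $\Omega$.} Here we cancel leading terms, in the spirit of Esterov \cite{Est24}. Let $v\in\Omega$ be an integer vector. For $j\in J$ the initial form of $h_j$ is $-x^{a_j}\phi_j$. So $\init_v\Gamma$ lies over the $\iota$ common zeros $b\in T'$ of the $\phi_j$. Fix such a zero $b$ and an index $i\in J$. The $\phi_j$ with $j\ne i$ generate the maximal ideal of the local ring at $b$. Hence there is a relation $\sum_{j\in J}\Lambda_j\phi_j=0$ in $\K[T']$ with $\Lambda_i(b)\ne0$. Differentiating it at $b$ and using Lemma~\ref{lem:wall}, we see that all $\Lambda_j(b)$ are nonzero. Put
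\[
G=\sum_{j\in J}\Lambda_jx^{-a_j}h_j=\sum_{j\in J}\Lambda_j(x')\Big(x^{-a_j}y_j-\sum_{a\in A_j\setminus F_j}c_{j,a}x^{a-a_j}\Big).
\]
The open set $\Lambda_i\ne0$ is invariant under the one-parameter subgroup $v$, and on it $\Gamma$ is defined by $G$ and the $h_j$ with $j\ne i$.

Let $\Gamma_b\subset T''\times(\K^*)^{n+1}$ be defined by the restrictions to $x'=b$ of $G$ and of the $h_k$, $k\notin J$. The coefficients $c_{j,a}$ with $j\in J$, $a\notin F_j$, and $c_{k,a}$ with $k\notin J$, are unconstrained on $W_F$. The point $b$ and the $\Lambda_j$ do not depend on them, and each contributes to exactly one coefficient of these restrictions, with a nonzero factor. After rescaling $y$, the equations of $\Gamma_b$ are therefore generic for their supports. Their tropical polynomials are $\mu$ and $\min\{\omega_k,m_\alpha(A_k)\}$. Thus $\cT(\Gamma_b)=\dv(\mu)\cdot\Theta$, and the initial forms of these equations define $\init_v\Gamma_b$, which is empty or of dimension $d$.

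Near $x'=b$, the initial forms of the $h_j$ with $j\in J\setminus\{i\}$ define the reduced subscheme $x'=b$. Together with the part of weight $\mu(v)$ of $G$ and the initial forms of the $h_k$, they define $\{b\}\times\init_v\Gamma_b$. By Lemma~\ref{lem:flat},
\[
\init_v\Gamma=\bigsqcup_b\ \{b\}\times\init_v\Gamma_b .
\]
So $\cT(\Gamma)=\iota\,\dv(\mu)\cdot\Theta$ near $v$. Moreover $\max\{\mu,0\}=\mu$ on $V$ near $v$. Finally, $\cG_A$ does not meet $\Omega$, because no pair with cone in $\Omega$ is solvable for generic coefficients. This proves Step 2.

\smallskip
\emph{Step 3: $\mathcal E=0$.} By the previous steps, $\mathcal E$ is supported on $\Xi\setminus\Omega$, which is a union of cones $\gamma_{\sigma,J'}$ of dimension at most $d$. Being balanced, $\mathcal E$ has a constant weight on each one of dimension $d$. Such a cone is a facet of a cone in $\Omega$, so $J'$ contains all but at most one element of $J$. As $|J|\ge2$, we can choose $j\in J\cap J'$.

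On $\Xi$ we have $m_\alpha(A_j)=\ip\alpha{a_j}$. Hence the linear form $\omega_j-\ip\alpha{a_j}$ is positive on $\gamma_{\sigma,J'}$. It vanishes on the facet $\gamma_{\sigma,J'\setminus\{j\}}$ and on every other $d$-dimensional cone of $\Xi$ having this facet. Applying it to the balancing condition along the facet shows that the weight of $\gamma_{\sigma,J'}$ is zero. \qed

\subsection{Examples}

\begin{example}\label{ex:unmixed}
Let $d<n$ and $A_0=\dots=A_n$. Then $\dim C_{\sigma,J}=\min\{|J|,n\}$, so a pair is visible if and only if $|J|>d$. An extraneous pair would have $J=[n]_0$, which is visible, or $J=\emptyset$ and $\alpha\ne0$, which forces $\dim Y_{\sigma,J}<d$. So $\cT(\ff)=\cT_A$ if and only if no $d+1$ of the $f_j$ have a common zero on the projective toric variety of $A_0$. Roots of overdetermined face systems with at most $d$ equations do no harm. For $d\ge2$ they can occur, so Newton nondegeneracy is not necessary.
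\end{example}

\begin{example}\label{ex:codim2}
Let $d=3$, $n=4$, and let $\ell_1,\ell_2$ be affine linear forms in $x_1,x_2$. Normalizing the coefficients of the monomials $f_0,f_3,f_4$, take
\[
f_0=1,\quad f_1=b_1+\ell_1x_3,\quad f_2=b_2+\ell_2x_3,\quad f_3=x_1,\quad f_4=x_2 .
\]
The universal implicit equation is $(y_1-b_1)\ell_2(y_3,y_4)-(y_2-b_2)\ell_1(y_3,y_4)$. By Proposition~\ref{prop:pure}, $R_A(c)\ne0$ if and only if all coefficients of $\ell_1$, $\ell_2$ and $b_2\ell_1-b_1\ell_2$ are nonzero. In that case $\delta\deg(S)=2=D_A$ unless $\ell_1$ and $\ell_2$ are proportional, when $S$ is a hyperplane. The extraneous pair has $\alpha=(0,0,-1)$ and $J=\{1,2\}$, and its set $Y_{\sigma,J}$ is given by $\ell_1(y_3,y_4)=0$. Thus the locus where $\cT(\ff)\ne\cT_A$ has a component of codimension two.
\end{example}

\begin{example}\label{ex:DHM}
Take the supports of the polynomials in \cite[Example 2.9]{DHM},
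\[
f_0=1,\quad f_1=x_1^2-x_2^2-x_1^3,\quad f_2=x_2^2-x_1^2-x_2^3,\quad f_3=4x_1x_2-(x_1+x_2)^3 .
\]
For generic coefficients the Newton polytope of the implicit equation is $\{u\in\RR^3_{\ge0}:4\le u_1+u_2+u_3\le9\}$ \cite[Example 2.8]{DHM}.

The family $F_1=F_2=\{(2,0),(0,2)\}$ is critical, with $\iota=2$. For $\alpha=(s,s)$ we have $\mu=\min\{\omega_1-2s,\omega_2-2s,s\}$, and $\omega_0=0$, $\omega_3=2s$ on $\Omega\cap\Theta$. Write $\mathbf1=(1,1,1)$ and $\rho=(3,3,2)$. Formula \eqref{eq:wall} subtracts the cones spanned by $(e_1,e_2)$, $(e_1,\mathbf1)$, $(e_2,\mathbf1)$ with weights $2,4,4$. It adds those spanned by $(\rho,e_1)$, $(\rho,e_2)$, $(\rho,\mathbf1)$ with weights $2,2,4$. So at a general point of this wall the Newton polytope is
\[
\{u\in\RR^3_{\ge0}:u_1+u_2+u_3\le9,\ 3u_1+3u_2+2u_3\ge12\}.
\]

The displayed polynomials lie on this wall. They have no common zero in $T$: the equations $f_1=f_2=0$ give $x_2=-\zeta x_1$ and $x_1=1-\zeta^2$ with $\zeta$ a primitive cube root of unity, and $f_3=0$ would give the false identity $(1-\zeta)^3(1-\zeta^2)=-4\zeta$. The only edge normal shared by two of the supports is $(1,1)$. So $(\RR_{>0}(1,1),\{1,2\})$ is the only overdetermined solvable pair, just as at a general point of the wall. By Theorems~\ref{thm:main} and~\ref{thm:wall}(a), $\cT(\ff)$ differs from $\cT_A$, but only within the cone spanned by $e_1,e_2,\mathbf1$. The Newton polytope found in \cite{DHM} has the further facet $2u_1+2u_2+u_3\ge7$. Hence the overdetermined solvable pairs do not determine $\cT(\ff)$.
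\end{example}

\section{The degree of the image for special coefficients}\label{sec:deg}

As in \cite{DHM}, for $A\subset\ZZ^d$ let $A^k\subset\ZZ^{d+k}$ be the union of $A\times\{0\}$ with the last $k$ basis vectors. By \cite[Theorem 3.3]{DHM},
\begin{equation}\label{eq:DA}
D_A=\MV(A_0^{n+1-d},\dots,A_n^{n+1-d}).
\end{equation}
We recall the reason, which also applies when the generic map is not generically finite and $D_A=0$. A generic system with these supports reads $f_j(x)=\sum_{k=1}^{n+1-d}b_{jk}z_k$, $j\in[n]_0$. Its roots in the torus correspond to the points $x$ mapped by $(f_0:\dots:f_n)$ into a generic linear subspace of codimension $d$.

For $(\alpha,\lambda)\in\ZZ^d\times\ZZ$, put
\[
J_<=\{j:m_\alpha(A_j)<\lambda\},\qquad J_==\{j:m_\alpha(A_j)=\lambda\}.
\]
Consider the projective space with coordinates $y_j$, $j\in J_<\cup J_=$. Let $P(\alpha,\lambda)$ be the set of its points for which there are $x\in T$ and $t\in\K$ with
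\[
f_j^\alpha(x)=0\quad(j\in J_<),\qquad y_j=t\,f_j^\alpha(x)\quad(j\in J_=).
\]
Only finitely many different sets $P(\alpha,\lambda)$ occur.

\begin{theorem}\label{thm:deg}
For arbitrary nonzero $f_0,\dots,f_n$, equality holds in $\delta\deg(S)\le D_A$ if and only if
\begin{equation}\label{eq:cond}
\dim P(\alpha,\lambda)<d\qquad\text{for all }(\alpha,\lambda)\ne(0,0).
\end{equation}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:bern} to $\Delta$. For $v=(\alpha,\omega)\in\gamma_{\sigma,J}$, put $\lambda=\min_j\omega_j$ and $I=\{j:\omega_j=\lambda\}$. The map $\chi_{\face_{p(v)}(\Delta)}$ is the projection to the coordinates in $I$.

Assume \eqref{eq:cond} and let $v\ne0$. We have $J_<\subseteq J$ and $I\subseteq J_<\cup(J_=\setminus J)$. So the image of $Y_{\sigma,J}$ lies in a coordinate projection of $P(\alpha,\lambda)$, and it has dimension less than $d$ if $(\alpha,\lambda)\ne(0,0)$. If $(\alpha,\lambda)=(0,0)$, then $J\ne\emptyset$ and $I\cap J=\emptyset$. The image then has dimension at most $\dim Z_{\sigma,J}$, which is less than $d$ because the $f_j$ are nonzero.

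Conversely, let $\dim P(\alpha,\lambda)\ge d$ with $(\alpha,\lambda)\ne(0,0)$ and $\alpha\in\sigma$. There is $J\supseteq J_<$ such that the points $x\in Z_{\sigma,J}$ already produce a subset of dimension at least $d$. Put $\omega_j=\lambda$ for $j\in J_<$, $\omega_j=m_\alpha(A_j)+1$ for $j\in J\setminus J_<$, and $\omega_j=m_\alpha(A_j)$ for $j\notin J$. Then $v=(\alpha,\omega)$ is a nonzero vector of $\gamma_{\sigma,J}$, and $I=J_<\cup(J_=\setminus J)$. On our subset the coordinates in $J_=\cap J$ vanish, and it lies in the closure of the image of $Y_{\sigma,J}$. So the inequality is strict.
\end{proof}

Condition \eqref{eq:cond} can fail only if, for some $(\alpha,\lambda)$, the zero set $Z$ of the $f_j^\alpha$, $j\in J_<$, is nonempty of codimension less than $|J_<|$. This is clear for $\alpha=0$. For $\alpha\ne0$, homogeneity gives $\dim P(\alpha,\lambda)\le|J_<|+\dim Z-1$.

\subsection{Necessary and sufficient conditions for the simpler bounds}

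For $I\subset[n]_0$ with $|I|=d$, let $d_I$ be the mixed volume of the sets $A_i\cup\bigcup_{k\notin I}A_k$, $i\in I$. By \cite[Theorem 3.3]{DHM},
\[
D_A\le d_I\le\vol\big(\conv\textstyle\bigcup_jA_j\big),
\]
where the volume is normalized. For $d=n-1$, a sufficient condition for $D_A=d_I$ is given in \cite[Theorem 3.10]{DHM}, using \cite{BS}. For a nonempty set $E\subseteq[n]_0$, consider the following condition:
\begin{enumerate}
\item[$(*_E)$] for every $\alpha\ne0$, the family of the sets $\face_\alpha(A_j)$ with $m_\alpha(A_j)\le\min_{k\in E}m_\alpha(A_k)$ is not independent.
\end{enumerate}

\begin{theorem}\label{thm:chain}
For any $d\le n$, we have $D_A=d_I$ if and only if $(*_E)$ holds for $E=[n]_0\setminus I$. We have $D_A=\vol(\conv\bigcup_jA_j)$ if and only if $(*_E)$ holds for $E=[n]_0$.
\end{theorem}

The second assertion is the usual criterion for the absence of base points on the toric variety of $\bigcup_jA_j$. We include it because the proof is the same.

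\begin{proof}
Take generic $c$ and generic constants $\nu_{ik}$. In the first case consider the $d$ polynomials $f_i+\sum_{k\in E}\nu_{ik}f_k$, $i\in I$. In the second consider $\sum_{k\in E}\nu_{ik}f_k$, $1\le i\le d$. Since $f_0,\dots,f_n$ have no common zero in $T$, either system has $D_A>0$ roots. The mixed volume of its supports is the bound in question. By (T3), we must show that the face system at $\alpha\ne0$ has a root if and only if the family in $(*_E)$ is independent.

Put $\lambda=\min_{k\in E}m_\alpha(A_k)$. In the face system, some number $s\ge0$ of equations have the form $f_i^\alpha=0$ with $m_\alpha(A_i)<\lambda$. Each of the other $d-s$ has the form $\sum_{k\in E\cap J_=}\nu_{ik}f_k^\alpha=0$, with an additional summand $f_i^\alpha$ in the first case when $i\in J_=$.

If the family is independent, the $f_j^\alpha$ with $j\in J_<\cup J_=$ have a common zero, and it is a root. If not, then at any root $x$ some $f_k^\alpha(x)$ with $k\in E\cap J_=$ is nonzero, since otherwise all these polynomials would vanish at $x$. The first $s$ equations confine $x$ to a set of dimension at most $d-s$. For each such $x$, the others impose $d-s$ independent linear conditions on $\nu$. So the set of solutions $(x,\nu)$ has dimension at most the number of parameters $\nu_{ik}$. Its fibers over $\nu$ are invariant under the one-parameter subgroup $\alpha$, hence the generic fiber is empty.
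\end{proof}

\section{The order at the origin in any codimension}\label{sec:ord}

Let $d<n$ and $\delta>0$. We define $\ord_0(S)$ as the Hilbert--Samuel multiplicity at the origin of the closure of $S$ in $\K^n$, and as $0$ if the closure misses the origin. For a hypersurface this is the order of vanishing of a reduced equation. Put
\[
D'_A=\MV(A_1^{n-d},\dots,A_n^{n-d}).
\]
Formula \eqref{eq:ord} below is proved in \cite[Theorem 4.2]{DHM} for $d=n-1$, generic coefficients and tame supports.

\begin{theorem}\label{thm:ord}
Let $d<n$. For generic coefficients, and more generally under the conditions of Theorem~\ref{thm:main},
\begin{equation}\label{eq:ord}
\delta\cdot\ord_0(S)=\MV(A_0^{n+1-d},\dots,A_n^{n+1-d})-\MV(A_1^{n-d},\dots,A_n^{n-d}).
\end{equation}
If we only assume \eqref{eq:cond}, then $\delta\cdot\ord_0(S)\ge D_A-D'_A$. In that case equality holds if and only if $D'_A=0$ or the family $f_1,\dots,f_n$ also satisfies \eqref{eq:cond}.
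\end{theorem}

\begin{proof}
Let $\overline S$ be the closure of $S$ in $\PP^n$, and let $\theta$ be the projection of $\overline S$ from the origin to $\PP^{n-1}$. Let $e$ be the product of the degrees of $\theta$ and of its image, with $e=0$ if the image has dimension less than $d$. The base scheme of $\theta$ is the reduced origin, or is empty. So the classical projection formula \cite[\S4.3 and Proposition 4.4]{Ful} reads
\[
e=\deg(S)-\ord_0(S).
\]
A proper closed subset of $\overline S$ has an image of dimension less than $d$, which misses a generic linear subspace of codimension $d$. Hence the $e$ points over such a subspace lie in the open set over which $\ff$ has exactly $\delta$ preimages. For $\Delta'=\{e_1,\dots,e_n\}$ this gives $N_\ff(\Delta')=\delta e$. Therefore, for all coefficients with $\delta>0$,
\[
\delta\cdot\ord_0(S)=N_\ff(\Delta)-N_\ff(\Delta').
\]
Now $N_\ff(\Delta')$ is the product of the degrees of the map $(f_1:\dots:f_n)$ and of its image. By \eqref{eq:DA} applied to $A_1,\dots,A_n$, we get $N_A(\Delta')=D'_A$. If $\cT(\ff)=\cT_A$, then \eqref{eq:ord} follows from (T4). The remaining assertions follow from Lemma~\ref{lem:bern} and from Theorem~\ref{thm:deg} applied to both families.
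\end{proof}

\begin{example}
Return to the special polynomials of Example~\ref{ex:DHM}, for which $\cT(\ff)\ne\cT_A$. By the observation after Theorem~\ref{thm:deg}, condition \eqref{eq:cond} could fail, for either family, only if $\alpha$ is a positive multiple of $(1,1)$ and $J_<=\{1,2\}$. This never occurs, because $m_\alpha(A_1)=m_\alpha(A_2)=m_\alpha(A_3)$ for such $\alpha$. Hence $\delta\deg(S)=9$ and $\delta\cdot\ord_0(S)=9-5=4$. So $\delta=1$, and we recover the degree and the order computed in \cite[Example 4.6]{DHM}.
\end{example}

\end{document}
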